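# Laws of Large Numbers and Stable Theories in Categorical Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Categorical probability derives the de Finetti theorem, the Glivenko–Cantelli theorem and the strong law of large numbers from a few axioms. The central one is the existence of empirical sampling morphisms. We determine when these axioms can be met over the definable sets of a first-order theory.

Let $T$ be a complete theory in a countable language. We prove that ordinary probability extends to the Borel-definable sets of $T$, with the axioms intact and a state on every nonempty set, **if and only if $T$ is stable** in the sense of Shelah. The resulting Markov category is then unique, consists of Keisler measures, and has conditionals.

Algebraically closed fields, differentially closed fields, modules and free groups therefore all yield models of categorical probability. The model given by an algebraically closed field admits no faithful Markov functor to measure-theoretic probability.

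## 1. Introduction

A law of large numbers says that a distribution can be read off from an infinite sample. For independent real variables $x_1,x_2,\dots$ with law $\mu$, the Glivenko–Cantelli theorem gives
$$\lim_{n\to\infty}\frac{|\{i\le n\mid x_i\in W\}|}{n}=\mu(W) \tag{1.1}$$
almost surely, and uniformly over intervals $W$.

Algebraic geometry contains a statement of the same shape. Let the $x_i$ be independent generic points of an irreducible affine variety $V$. Then (1.1) holds uniformly over varieties $W$ of bounded degree, where $\mu(W)$ is $1$ if $W\supseteq V$ and $0$ otherwise.

**Categorical probability** offers a language in which one can ask whether these are the same theorem. Fritz, Gonda, Lorenzin, Perrone and Shah Mohammed [FGL+26] axiomatized the passage from a sequence to its empirical measure by an **empirical sampling morphism**. From it they derived abstract de Finetti and Glivenko–Cantelli theorems and a strong law. They verified their axioms for standard Borel spaces and asked what structure a space needs in order to support empirical sampling. Earlier, Fritz, Gonda and Perrone [FGP21] had asked for further models of the axioms behind their own de Finetti theorem, of which they knew none.

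We supply such models, and we identify the required structure when spaces are replaced by definable sets. By a **probability theory over $T$** we mean a category that

- has the Borel-definable sets and maps of $T$ as its deterministic part;
- agrees with ordinary probability on standard Borel spaces;
- satisfies the axioms of [FGL+26];
- has a state on every nonempty object.

Nothing else is assumed about its morphisms. In particular, its empirical sampling morphisms are not assumed to be limits of frequencies.

**Main theorem** (Theorem 4.4). *A complete theory $T$ in a countable language has a probability theory if and only if $T$ is stable. In that case, the total morphisms of every probability theory over $T$ form the same Markov category $\mathsf{Keis}(T)$, and this category has conditionals.*

Recall that $T$ is **stable** if no formula linearly orders an infinite set of tuples in a model of $T$. This is the basic dividing line of model theory. The theorem shows that the abstract law of large numbers draws exactly the same line.

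**Empirical sampling for definable sets.** The states of $\mathsf{Keis}(T)$ are finitely additive measures on definable sets, which include the generic points of varieties. We define empirical sampling by (1.1), with uniform convergence over each definable family. Three difficulties have to be overcome:

1. Products of such measures need not satisfy Fubini's theorem.
2. The measures on a set must themselves form a Borel-definable set.
3. We must be able to condition on the value of a generic point.

Stability resolves all three.

**The main ideas, category-theoretically.** For the converse we start from an abstract category. Empirical sampling forces its morphisms to be measures, and the interchange law forces each type to carry a unique state. If a formula orders an indiscernible sequence, we sample that sequence at independent uniform times. The result is exchangeable, so it is directed by an empirical measure. This measure can tell the time $1/3$ from the time $2/3$. But it is also definable from each of two disjoint subsamples, which makes it unable to tell any two times apart.

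**Related work.** Our model-theoretic inputs are classical. Measures in stable theories, including their local atomicity and their invariant extensions, go back to Keisler [Kei87]. The instance of (1.1) for such measures is known through the work of Hrushovski, Pillay and Simon [HPS13]. Our distribution objects are inspired by the pro-definable spaces of types in [HL16], and our deterministic category is a variant of those in [Che19]. Stability has long been characterized by axioms for independence [HH84]; here the axioms concern sampling. Our converse is also reminiscent of Ryll-Nardzewski's theorem that spreadable sequences are exchangeable [RN57].

On the categorical side, Rischel [Ris25] characterizes $\mathsf{BorelStoch}$ as an initial object, Moss and Staton [MS25] construct a causal Markov category with Kolmogorov products, and [AFK+24] builds Markov categories from the random graph. To our knowledge, neither the classification above nor a non-measure-theoretic model of the axioms of [FGP21] and [FGL+26] has appeared before. We do not settle which general measurable spaces admit empirical sampling.

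**Brief outline.** Section 2 constructs $\mathsf{Keis}(T)$, and Section 3 equips it with empirical sampling. Section 4 proves the main theorem and shows that the new models lie outside measure theory. Appendix A states the model theory that we use, and Appendix B contains the longer verifications.

## 2. Markov Categories of Keisler Measures

### 2.1. Basic Definitions

Throughout, $T$ is a complete theory in a countable language. We add a sort $2=\{0,1\}$ and then all imaginary sorts, which does not affect stability. We fix a model $\mathbb U$ that is $\kappa$-saturated and strongly $\kappa$-homogeneous for some $\kappa>2^{\aleph_0}$. All tuples are countable. We write $\operatorname{tp}$, $\operatorname{dcl}$ and $\operatorname{acl}$ for type, definable closure and algebraic closure. For Markov categories we follow [Fri20].

**Definition 2.1.** Let $x$ be a tuple of sorts. Its types over $\emptyset$ form a compact metrizable space.

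1. A set $X\subseteq\mathbb U^x$ is **Borel** if it consists of all realizations of a Borel set $S(X)$ of types. The realizations of a single type form an **orbit**.
2. A real function on $X$ is **Borel** if it is a Borel function of the type.
3. A map between Borel sets is **Borel** if its graph is a Borel set.

**Lemma 2.2** (Borel maps). *A Borel map $f:X\to Y$ commutes with automorphisms of $\mathbb U$, every coordinate of $f(a)$ lies in $\operatorname{dcl}(a)$, and $\operatorname{tp}(a,f(a))$ is a Borel function of $\operatorname{tp}(a)$.*

*Proof.* The graph is invariant under automorphisms, which gives the first two claims. It also shows that restriction is a continuous bijection from the types in the graph to $S(X)$. The inverse is Borel by the Lusin–Souslin theorem [Kec95, Theorem 15.1]. ∎

Hence Borel maps form a category with countable products. We identify standard Borel spaces with Borel subsets of $2^{\mathbb N}$, so that $\operatorname{tp}:X\to S(X)$ is a Borel map.

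The **fixed points** of $X$ are those with all coordinates in $\operatorname{dcl}(\emptyset)$. They form a Borel set, on which $\operatorname{tp}$ is an isomorphism onto its image. A Borel map whose values are fixed points factors uniquely through $\operatorname{tp}$.

A **Keisler measure** in $x$ is a finitely additive probability measure $\mu$ on the subsets of $\mathbb U^x$ that are definable with parameters. For each tuple $c$, it induces a Borel probability measure on the space of types over $c$. We can therefore integrate any bounded Borel function $F(x,c)$ against it. By saturation, the integral depends only on the function $F(-,c)$ on $\mathbb U^x$. We call $\mu$ **$c$-invariant** if every automorphism fixing $c$ preserves it.

**Definition 2.3.** A **Keisler kernel** $k:A\to X$ between Borel sets is a family $(k_a)_{a\in A}$ of Keisler measures such that $k_a(X)=1$, and such that
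$$(a,b)\longmapsto k_a\big(\varphi(x,b)\big)$$
is Borel for every formula $\varphi(x,y)$.

In particular, $k_a$ is $a$-invariant. By the monotone class theorem, $\int F(x,c)\,k_a(dx)$ is Borel in $(a,c)$ for every bounded Borel $F$. We compose kernels by
$$(l\circ k)_a\big(\varphi(y,c)\big)=\int l_x\big(\varphi(y,c)\big)\,k_a(dx). \tag{2.1}$$
This identity extends from formulas to bounded Borel functions, so composition is associative. A Borel map $f$ gives the kernel $a\mapsto\delta_{f(a)}$. The kernel $k\otimes\mathrm{id}_W$ sends $(a,w)$ to the image of $k_a$ under $x\mapsto(x,w)$, and $\mathrm{id}_W\otimes k$ is defined likewise. Between standard Borel spaces, Keisler kernels are ordinary Markov kernels.

### 2.2. The Markov Category of a Stable Theory

For the rest of this section, $T$ is stable.

**Theorem 2.4** (The category $\mathsf{Keis}(T)$). *Borel sets and Keisler kernels form a Markov category $\mathsf{Keis}(T)$ with countable Kolmogorov products. Its deterministic morphisms are the Borel maps.*

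*Proof.* The operations $-\otimes\mathrm{id}_W$ and $\mathrm{id}_W\otimes-$ preserve composition by (2.1). The structure morphisms, including copy and delete, are the usual Borel maps. What remains of the definition of a Markov category is the interchange law. For $\mu=k_a$ and $\nu=l_b$, it reads
$$\iint\theta(x,y,c)\,\mu(dx)\,\nu(dy)=\iint\theta(x,y,c)\,\nu(dy)\,\mu(dx). \tag{2.2}$$
By Lemma A.2, there are finite lists $(a_i)$ and $(b_j)$ whose averages approximate $\mu$ and $\nu$ within $\varepsilon$ on all instances of $\theta$. Both sides of (2.2) are then within $2\varepsilon$ of the average of $\theta(a_i,b_j,c)$ over $i$ and $j$. This proves (2.2).

A formula involves only finitely many coordinates. Hence a compatible family of kernels into the sets $X_1\times\dots\times X_n\times Y$ determines a unique kernel into $\prod_iX_i\times Y$. It is concentrated on this product by countable additivity.

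Borel maps are deterministic. Conversely, let $k$ be deterministic. For each coordinate $j$ we have $\int k_a(x_j=x_j')\,k_a(dx')=1$, so $k_a(x_j=c_j)=1$ for some $c_j\in\mathbb U$. Thus $k_a=\delta_c$. These same conditions show that $a\mapsto c$ has a Borel graph. ∎

### 2.3. Representability

**Proposition 2.5** (Distribution objects). *For every Borel set $X$, there are a Borel set $PX$ and a kernel $\mathsf{samp}:PX\to X$ with the following properties.*

1. *The assignment $m\mapsto\mathsf{samp}_m$ is a bijection from $PX$ onto the Keisler measures concentrated on $X$.*
2. *Every kernel $k:A\to X$ equals $\mathsf{samp}\circ k^\sharp$ for a unique Borel map $k^\sharp:A\to PX$.*

The proof is in Appendix B. We call $m$ the **code** of $\mathsf{samp}_m$. A measure is $c$-invariant exactly when its code lies in $\operatorname{dcl}(c)$.

### 2.4. Invariant Extensions and Conditionals

**Lemma 2.6** (Invariant extensions).

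1. *Every type $q$ over a tuple $c$ extends to a $c$-invariant Keisler measure $u_{c,q}$.*
2. *Two $c$-invariant Keisler measures that agree on formulas over $c$ are equal.*
3. *The assignment $(c,q)\mapsto u_{c,q}$ is a Keisler kernel on the Borel set of pairs in which $q$ is a type in $(c,y)$ extending $\operatorname{tp}(c)$.*

*Proof.* By Fact A.1(3), $q$ has an extension $p$ to $\mathbb U$ that is definable over $\operatorname{acl}(c)$. For an automorphism $\sigma$ fixing $c$, the type $\sigma p$ depends only on the image of $\sigma$ in the profinite group $\operatorname{Aut}(\operatorname{acl}(c)/c)$. Whether a given formula belongs to $\sigma p$ is a locally constant function on this group. Averaging $\sigma p$ against Haar measure gives $u_{c,q}$.

Next, let $\mu$ be $c$-invariant, take any $b$, and put $\nu=u_{c,\operatorname{tp}(b/c)}$. By invariance and (2.2),
$$\mu\big(\varphi(x,b)\big)=\int\mu\big(\varphi(x,y)\big)\,\nu(dy)=\int\nu\big(\varphi(x,y)\big)\,\mu(dx). \tag{2.3}$$
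The last integrand is a Borel function of $\operatorname{tp}(x/c)$. This proves the second claim.

Finally, the code of $u_{c,q}$ is the unique $m$ that lies in $\operatorname{dcl}(c)$ and whose measure gives every formula of $q$ probability $1$. These conditions on $(c,q,m)$ are Borel, so the code is a Borel map of $(c,q)$. ∎

**Theorem 2.7** (Conditionals). *$\mathsf{Keis}(T)$ has conditionals, and every nonempty object has a state.*

*Proof.* The second claim is Lemma 2.6(1) with $c$ empty. For the first, let $f:A\to X\times Y$. We may assume $Y\ne\emptyset$.

The law of $\operatorname{tp}(a,x,y)$ under $f_a$ is an ordinary Markov kernel $S(A)\to S(A\times X\times Y)$. Since $\mathsf{BorelStoch}$ has conditionals [FGPR23, Example 2.4], these laws have a common disintegration
$$\gamma:S(A\times X)\longrightarrow S(A\times X\times Y)$$
along the restriction map. Let $E$ be the set of $(a,x)$ for which $\gamma(-\mid\operatorname{tp}(a,x))$ is concentrated on extensions of $\operatorname{tp}(a,x)$. This set is Borel, and $(a,x)\in E$ holds $f_a$-almost surely. On $E$, define
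$$g_{a,x}=\int u_{(a,x),q}\;\gamma\big(dq\mid\operatorname{tp}(a,x)\big).$$
Outside $E$, let $g$ be a fixed state of $Y$. Then $g$ is a kernel by Lemma 2.6(3).

Sample $x$ from the marginal of $f_a$ and then $y$ from $g_{a,x}$. The resulting measure is $a$-invariant and agrees with $f_a$ on formulas over $a$. By Lemma 2.6(2), it equals $f_a$. ∎

## 3. Empirical Sampling Morphisms

### 3.1. The Categorical Definition

We recall the setting of [FGL+26]. A **quasi-Markov category** is a copy-discard category in which every morphism satisfies $f\circ\operatorname{dom}(f)=f$. Here $\operatorname{dom}(f)$ copies the input, applies $f$ to one copy and discards the result.

A morphism is **total** if its domain is the identity, and **copyable** if it commutes with copying. We say that $f$ **extends** $g$ if $f\circ\operatorname{dom}(g)=g$. A total morphism has no proper extension. We write $f^{(\mathbb N)}:A\to X^{\mathbb N}$ for infinitely many conditionally independent runs of $f$.

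**Definition 3.1** ([FGL+26]). An **empirical sampling morphism** for $X$ is a morphism $\mathsf{es}:X^{\mathbb N}\to X$ with two properties.

1. **Permutation invariance:** it is unchanged by finite permutations of its input.
2. **Empirical adequacy:** $(\mathsf{es}^{(\mathbb N)}\otimes\mathrm{id}_Y)\circ f=f$ for every $f:A\to X^{\mathbb N}\otimes Y$ that is exchangeable in the first factor.

A quasi-Markov category satisfies the **sampling axioms** if the following hold.

- It is positive: if $g\circ f$ is copyable, then $(\mathrm{id}\otimes g)\circ\mathrm{copy}\circ f=(f\otimes(g\circ f))\circ\mathrm{copy}$.
- It is $\sigma$-continuous: descending sequences in the extension order have meets, which composition and tensor preserve.
- It has countable Kolmogorov products.
- Every balanced idempotent splits. An idempotent $e$ is **balanced** if
$$(\mathrm{id}\otimes e)\circ\mathrm{copy}\circ e=(e\otimes e)\circ\mathrm{copy}\circ e. \tag{3.1}$$
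- Every object has an empirical sampling morphism.

**Theorem 3.2** ([FGL+26, Sections 2.3, 2.6, 4.2 and 4.3]). *Under the sampling axioms, the following hold.*

1. *Composition and tensor are monotone for the extension order.*
2. *Every $X$ has a distribution object $QX$ with a total sampling morphism $s:QX\to X$. That is, every $f:A\to X$ equals $s\circ f^\sharp$ for a unique copyable $f^\sharp$. Moreover, $f^\sharp$ is total if and only if $f$ is.*
3. *The copyable morphism $\epsilon=\mathsf{es}^\sharp$ satisfies $s^{(\mathbb N)}\circ\epsilon=\mathsf{es}^{(\mathbb N)}$ and $\epsilon\circ s^{(\mathbb N)}=\mathrm{id}_{QX}$.*

### 3.2. Empirical Sampling Morphisms for Stable Theories

Let $T$ be stable. A **partial kernel** $A\to X$ is a Keisler kernel defined on a Borel subset of $A$. The composite of $(D,k)$ and $(E,l)$ is defined on $\{a\in D\mid k_a(E)=1\}$. A tensor product is defined on the product of the two domains. As in the case of $\mathsf{BorelStoch}$, this gives a quasi-Markov category $\mathsf{Partial}(\mathsf{Keis}(T))$. Its copyable morphisms are the partial Borel maps.

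**Definition 3.3.** For $I=(x_i)\in X^{\mathbb N}$, put
$$\mathsf{es}_I\big(\varphi(x,b)\big)=\lim_{n\to\infty}\frac{|\{i\le n\mid\varphi(x_i,b)\}|}{n}. \tag{3.2}$$
The domain of $\mathsf{es}$ consists of those $I$ for which the limit exists uniformly in $b$ for each formula $\varphi(x,y)$, and for which the resulting Keisler measure is concentrated on $X$.

**Theorem 3.4** (Concrete empirical sampling, the stable case). *Equation (3.2) defines an empirical sampling morphism for every $X$. The category $\mathsf{Partial}(\mathsf{Keis}(T))$ satisfies all of the sampling axioms.*

The proof is in Appendix B.

## 4. Stability and the Law of Large Numbers

### 4.1. Our Assumptions

From now on $T$ is arbitrary unless stated otherwise.

**Definition 4.1.** A **probability theory over $T$** is a quasi-Markov category $\mathsf C$ with the following properties.

- **(P1)** Its objects are the Borel sets and its copyable morphisms are the partial Borel maps. On these, the tensor is the cartesian product and copying is the diagonal.
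- **(P2)** Its full subcategory on standard Borel spaces is $\mathsf{Partial}(\mathsf{BorelStoch})$, compatibly with (P1).
- **(P3)** It satisfies the sampling axioms.
- **(P4)** Every nonempty object has a total state.

Fix such a $\mathsf C$, and let $QX$, $s$ and $\epsilon$ be as in Theorem 3.2. Its Kolmogorov products are products for deterministic morphisms, so they are the cartesian products of Borel sets.

### 4.2. Abstract Morphisms Are Measures

**Lemma 4.2** (Concrete description). *There is an assignment $k\mapsto\bar k$ from total morphisms of $\mathsf C$ to Keisler kernels with the following properties.*

1. *It fixes Borel maps and ordinary Markov kernels. It preserves composition and tensoring with identities.*
2. *For each $m\in QX$, almost every sequence $I$ under $\overline{s^{(\mathbb N)}}_m$ satisfies $\epsilon(I)=m$.*
3. *The map $m\mapsto\bar s_m$ is injective on $QX$. Hence $k$ is determined by $\bar k$.*

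*Proof.* Let $S$ be standard Borel, and let $\chi:QS\to2$ be the indicator of the fixed points. The partial Borel map $\epsilon$ from $S^{\mathbb N}$ to $QS$ takes only fixed values. So the constant morphism $1$ extends $\chi\circ\epsilon$. Precomposing with $s^{(\mathbb N)}$ shows that the constant $1$ extends $\chi$. Since $\chi$ is total, it equals $1$.

Thus $QS$ consists of fixed points, and is standard Borel up to isomorphism. For total $g:Z\to S$, the map $g^\sharp$ therefore factors uniquely through $\operatorname{tp}$. By (P2) we conclude:

> $(\ast)$ Every total $g:Z\to S$ equals $g'\circ\operatorname{tp}$ for a unique ordinary Markov kernel $g':S(Z)\to S$.

Let $k:A\to X$ be total, and apply $(\ast)$ to $\operatorname{tp}\circ(k\otimes\mathrm{id}_W)$. For each $(a,w)$ we obtain a probability measure on $S(X\times W)$, depending in a Borel way on $(a,w)$. Since $k$ is total, this measure is concentrated on extensions of $\operatorname{tp}(w)$. By the interchange law, it is compatible with Borel maps $W'\to W$.

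Define $\bar k_a(\varphi(x,w))$ as the probability that this measure gives to $\varphi$. Finitely many formulas can always be written over a common parameter tuple. Hence $\bar k_a$ is well defined and finitely additive, and $\bar k$ is a Keisler kernel.

Let $l:X\to Y$ be total. Running $l$ and then testing $\varphi(y,w)$ is a morphism $X\times W\to2$. By $(\ast)$, it is $\operatorname{tp}$ followed by the Bernoulli kernel with parameter $\bar l_x(\varphi(y,w))$. Precomposing with $k\otimes\mathrm{id}_W$ and using (P2) gives (2.1) for $\overline{l\circ k}$. The other claims in (1) follow directly from the definition.

For (2), let $F:QX\times X^{\mathbb N}\to2$ be the indicator of the set $\{(m,I)\mid\epsilon(I)=m\}$. Writing $\mathrm{eq}$ for the equality test, $F$ extends $\mathrm{eq}\circ(\mathrm{id}\otimes\epsilon)$. By Theorem 3.2, the morphism $F\circ(\mathrm{id}\otimes s^{(\mathbb N)})\circ\mathrm{copy}$ then extends $\mathrm{eq}\circ\mathrm{copy}$. The latter is the total constant $1$, so the two are equal. This is (2).

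For (3), suppose $\bar s_m=\bar s_{m'}$. By (1), the finite marginals of $\overline{s^{(\mathbb N)}}_m$ are iterated integrals against $\bar s_m$. Hence $\overline{s^{(\mathbb N)}}_m=\overline{s^{(\mathbb N)}}_{m'}$, and (2) forces $m=m'$. Finally, $\bar k_a=\bar s_{k^\sharp(a)}$, so $\bar k$ determines $k^\sharp$. ∎

**Lemma 4.3** (States). *For each Borel probability measure $\lambda$ on $S(Z)$, there is exactly one total state $\mu$ of $Z$ in $\mathsf C$ with $\operatorname{tp}\circ\mu=\lambda$.*

*Proof.* Let $\mu$ be such a state and $b$ a tuple. By (P4), there is a total state $\nu$ on the orbit of $b$. The interchange law of $\mathsf C$ and Lemma 4.2(1) give (2.2) for $\bar\mu$ and $\bar\nu$. So (2.3) holds with $c$ empty, and shows that $\lambda$ determines $\bar\mu$. Uniqueness follows from Lemma 4.2(3).

Total states of $Z$ correspond to fixed points of $QZ$. By (P4) and uniqueness, each $q\in S(Z)$ has exactly one fixed point $m$ with $\bar s_m$ concentrated on $q$. These pairs $(q,m)$ form a Borel set, which is thus the graph of a Borel map $S(Z)\to QZ$. Composing $\lambda$ with this map and with $s$ gives the required state. ∎

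### 4.3. The Classification Theorem

**Theorem 4.4** (Stability is equivalent to the law of large numbers). *For a complete theory $T$ in a countable language, the following are equivalent:*

1. *$T$ is stable.*
2. *There is a probability theory over $T$.*

*In this case, for every probability theory $\mathsf C$ over $T$, the assignment $k\mapsto\bar k$ is an isomorphism from the Markov category of total morphisms of $\mathsf C$ to $\mathsf{Keis}(T)$. In particular, this Markov category has conditionals.*

*Proof.* If $T$ is stable, then $\mathsf{Partial}(\mathsf{Keis}(T))$ is a probability theory by Theorems 2.4, 2.7 and 3.4.

**A probability theory forces stability.** Suppose that $\mathsf C$ exists and that $T$ is unstable. By Fact A.1, there are a sort $X$, a formula $\varphi$, and an indiscernible sequence $(c_t)_{t\in(0,1)}$ in $X$ with
$$\varphi(c_t,c_{t'})\iff t<t'.$$
Let $t_1,t_2,\dots$ be independent and uniform in $(0,1)$. The type of
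$$\big((c_{t_i})_{i\in\mathbb N},\;c_{1/3},\;c_{2/3}\big)$$
depends only on the order of the times, and is a Borel function of them. By Lemma 4.3, its law comes from a unique total state $f$ of $X^{\mathbb N}\times X\times X$. This law is invariant under permutations of the $t_i$. By uniqueness, $f$ is exchangeable in its first factor.

Empirical adequacy and Theorem 3.2(3) now give
$$f=(s^{(\mathbb N)}\otimes\mathrm{id})\circ\rho,\qquad\text{where }\rho=(\epsilon\otimes\mathrm{id})\circ f.$$
The state $\rho$ is total because $f$ is. Sample $(m,y,y')$ from $\bar\rho$, and then $I=(x_i)$ from $\overline{s^{(\mathbb N)}}_m$. The triple $(I,y,y')$ has law $\bar f$. The following statements hold almost surely.

- **(a)** The entries of $(I,y,y')$ are linearly ordered by $\varphi$, and increasing subtuples have the same types as increasing subtuples of $(c_t)$.
- **(b)** $\epsilon(x_1,x_3,\dots)=m=\epsilon(x_2,x_4,\dots)$.
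- **(c)** $\bar s_m(\varphi(x,y))=1/3$ and $\bar s_m(\varphi(x,y'))=2/3$.

Statement (a) holds by the construction of $f$. Statement (b) is Lemma 4.2(2), since both subsequences have law $\overline{s^{(\mathbb N)}}_m$.

For (c), fix $(m,y)$. The truth values of $\varphi(x_i,y)$ are then independent Bernoulli variables with parameter $\bar s_m(\varphi(x,y))$. By the classical strong law, this parameter is their limiting frequency. Under $\bar f$, that frequency is almost surely the frequency of $t_i<1/3$, which is $1/3$. The same argument applies to $y'$.

Choose $(m,y,y',I)$ in $\mathbb U$ satisfying (a), (b) and (c). By (a), after applying an automorphism we may assume that $y$, $y'$ and the $x_i$ are distinct members of $(c_t)$.

Let $z$ be a coordinate of $m$. By (b) and Lemma 2.2,
$$z=h(c_J)=h'(c_{J'})$$
for definable functions $h,h'$ and *disjoint* finite increasing tuples of times $J,J'$. Move one entry of $J$ slightly, without reaching another entry of $J\cup J'$. By indiscernibility, the equation $h(c_J)=h'(c_{J'})$ persists, so the value of $h$ does not change.

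Applying indiscernibility again, $h$ takes equal values on any two increasing tuples that differ in just one place. Any two increasing tuples of the same length are joined by a chain of such changes. Hence $z=h(c_K)$ for every increasing $K$ of the right length.

We can therefore define any finitely many coordinates of $m$ from members of $(c_t)$ lying beyond both $y$ and $y'$. By indiscernibility, $\operatorname{tp}(m,y)=\operatorname{tp}(m,y')$. But $\bar s_m(\varphi(x,y))$ depends only on $\operatorname{tp}(m,y)$. This contradicts (c).

**Uniqueness.** Let $T$ be stable. By Lemma 4.2, $k\mapsto\bar k$ is a faithful Markov functor that is the identity on objects. Write $\bar s=\mathsf{samp}\circ j$ with $j:QX\to PX$ Borel. The map $j$ is injective by Lemma 4.2(3). We show that it is surjective.

Take $m_0\in PX$, and let $u$ be the state of $\mathsf{Keis}(T)$ concentrated on the orbit of $m_0$. By Lemma 4.3, $\mathsf C$ has a total state $w$ of $X^{\mathbb N}$ with the same law of types as $\mathsf{samp}^{(\mathbb N)}\circ u$. By Lemma 2.6(2), $\bar w=\mathsf{samp}^{(\mathbb N)}\circ u$.

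The state $w$ is exchangeable by Lemma 4.3. So $w=s^{(\mathbb N)}\circ\rho$ for a total state $\rho$, as above. Consequently,
$$\mathsf{samp}^{(\mathbb N)}\circ u=\mathsf{samp}^{(\mathbb N)}\circ j\circ\bar\rho.$$
By Theorems 3.2(3) and 3.4, $\mathsf{samp}^{(\mathbb N)}$ is monic, so $u=j\circ\bar\rho$. The image of $j$ therefore meets the orbit of $m_0$. Being invariant under automorphisms, it contains $m_0$.

Thus $j$ is a Borel isomorphism. Every Keisler kernel $k$ is the image of the morphism $s\circ j^{-1}\circ k^\sharp$ of $\mathsf C$, which completes the proof. ∎

**Corollary 4.5** (Synthetic theorems in stable theories). *For stable $T$, the synthetic de Finetti theorem, Glivenko–Cantelli theorem and strong law of [FGL+26] hold in $\mathsf{Partial}(\mathsf{Keis}(T))$. Moreover, $\mathsf{Keis}(T)$ satisfies the hypotheses of [FGP21]: it has conditionals and countable Kolmogorov products, and it is almost surely compatibly representable.*

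*Proof.* The first claim is Theorem 3.4. For the second, only almost sure compatibility remains to be checked. It follows from the monicity of $\mathsf{samp}^{(\mathbb N)}$ by [FGL+23, Proposition A.4.4]. ∎

This applies to algebraically closed fields, differentially closed fields of characteristic zero, modules over countable rings, and free groups [Sel13]. For the theory of the sort $2$ alone, it gives back $\mathsf{BorelStoch}$. The two statements that opened the Introduction are thus instances of one synthetic theorem.

### 4.4. A Model Outside Measure Theory

One might suspect that $\mathsf{Keis}(T)$ is only a presentation of some category of ordinary Markov kernels. We rule this out. Let $\mathsf{Stoch}$ be the category of all measurable spaces and Markov kernels. A **Markov functor** is a strong symmetric monoidal functor that preserves copying.

**Theorem 4.6** (No measure-theoretic realization). *Let $T$ be the theory of algebraically closed fields of a fixed characteristic. Every Markov functor $F:\mathsf{Keis}(T)\to\mathsf{Stoch}$ identifies the two deterministic states $0$ and $1$ of the object $2$.*

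*Proof.* Let $\eta$ be the state of the field that is concentrated on transcendental elements. It is invariant and this orbit is infinite, so it vanishes on finite sets. Independent samples from $\eta$ are therefore algebraically independent.

Put $\omega=(a,b)$ and $z(x,\omega)=ax+b$. If $x,x',a,b$ are algebraically independent, then so are
$$x,\quad x',\quad z(x,\omega),\quad z(x',\omega),$$
because they generate the same field. By Lemma 2.6(2), this substitution sends $\eta^{\otimes4}$ to itself.

Apply $F$, and write $\eta'=F\eta$. For a measurable set $B$, put
$$K(x,\omega)=(Fz)(B\mid x,\omega)-\eta'(B).$$
The invariance of $\eta'^{\otimes4}$ gives
$$\int K(x,\omega)K(x',\omega)\,\eta'^{\otimes2}(d\omega)=0\qquad\text{for }\eta'^{\otimes2}\text{-almost all }(x,x').$$
So the Hilbert–Schmidt operator $K$ satisfies $KK^*=0$, and $K$ vanishes almost everywhere. Since $Fz$ is deterministic, $(Fz)(B\mid x,\omega)\in\{0,1\}$. It follows that $\eta'(B)\in\{0,1\}$ for every $B$.

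Thus $\eta'$ is deterministic, that is, $\eta'\otimes\eta'=\mathrm{copy}\circ\eta'$. In $\mathsf{Keis}(T)$, however, $\mathrm{eq}\circ(\eta\otimes\eta)=0$ and $\mathrm{eq}\circ\mathrm{copy}\circ\eta=1$. Hence $F(0)=F(1)$. ∎

The middle of this proof is the classical fact that a jointly measurable process with almost surely pairwise independent values is degenerate (see [Sun06]). A generic line $x\mapsto ax+b$ is a nondegenerate process of this kind. That fact of measure theory is therefore not a consequence of the sampling axioms, even together with conditionals.

## Appendix A. Model-Theoretic Preliminaries

For a formula $\varphi(x,y)$, let $S_\varphi$ be the Stone space of the Boolean algebra generated by the sets $\varphi(\mathbb U,b)$. Its points are the **$\varphi$-types**. The following facts are standard; see [Pil96, Chapter 1], [Kei87] and [Sim15, Chapters 2 and 6].

**Fact A.1.** *If $T$ is unstable, there are a formula $\varphi$ and an indiscernible sequence $(c_t)_{t\in(0,1)}$ such that $\varphi(c_t,c_{t'})$ holds exactly when $t<t'$. If $T$ is stable, the following hold for every formula $\varphi(x,y)$.*

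1. *There is an $N$ such that each $p\in S_\varphi$ has a sequence $(a_i)_{i\in\mathbb N}$ with this property: for every $b$, the truth value of $\varphi(a_i,b)$ differs from the one prescribed by $p$ for at most $N$ indices $i$. (One takes a Morley sequence of a complete extension of $p$.)*
2. *The space $S_\varphi$ is scattered, so every regular Borel probability measure on it is purely atomic.*
3. *Every type over a tuple $c$ has an extension to $\mathbb U$ that is definable over $\operatorname{acl}(c)$.*
4. *There is a $d$ such that the instances of $\varphi$ cut out at most $(r+1)^d$ subsets of any $r$-element set.*

**Lemma A.2** (Finite approximation). *Let $T$ be stable. For every Keisler measure $\mu$, formula $\varphi(x,y)$ and $\varepsilon>0$, there are $a_1,\dots,a_n$ with*
$$\sup_b\left|\mu\big(\varphi(x,b)\big)-\frac{|\{i\le n\mid\varphi(a_i,b)\}|}{n}\right|<\varepsilon.$$

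*Proof.* By Fact A.1(2), the measure induced by $\mu$ on $S_\varphi$ is within $\varepsilon/2$, in total variation, of a finite rational convex combination of $\varphi$-types. By Fact A.1(1), each of these types is uniformly within $\varepsilon/2$ of a finite average. Concatenate these lists with suitable multiplicities. ∎

**Lemma A.3** (Universal quantification). *Let $F(z,b)$ be a Borel function on $Z\times\mathbb U^y$ that is continuous in $\operatorname{tp}(b/z)$ for each fixed $z$. Then $\{z\mid F(z,b)=0\text{ for all }b\}$ is Borel.*

*Proof.* Enumerate the formulas in $(z,y)$ as $\theta_1,\theta_2,\dots$. Suppose that $p\in S(Z)$ is consistent with $\theta_n$. Extend $p\cup\{\theta_n\}$ to a complete type $q_n(p)$ by running through the enumeration and adding each formula whenever this is consistent.

Consistency of $p$ with $\theta$ is the clopen condition $\exists y\,\theta\in p$. So each $q_n$ is a Borel function on a clopen subset of $S(Z)$. The types $q_n(p)$ are dense among the extensions of $p$. By continuity, it suffices to test $F=0$ on these countably many types. ∎

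## Appendix B. Omitted Proofs

### Proof of Proposition 2.5

**Codes for $\varphi$-types.** Fix $\varphi(x,y)$, and let $N$ be as in Fact A.1(1). For $p\in S_\varphi$, the set $\{b\mid\varphi(x,b)\in p\}$ is defined by a majority vote among $2N+1$ elements. Let $Z_\varphi$ be the imaginary sort of $(2N+1)$-tuples, with two tuples identified when their votes define the same set.

Then $S_\varphi$ is in equivariant bijection with the set of $z\in Z_\varphi$ whose votes are consistent. Consistency is a countable conjunction of first-order conditions. We write $p_z$ for the type coded by $z$.

**Codes for measures.** By Fact A.1(2), a Keisler measure induces an atomic measure $\sum_z r(z)\,\delta_{p_z}$ on $S_\varphi$. For rational $t\in(0,1)$, put
$$C_{\varphi,t}=\{z\mid r(z)>t\}.$$
This set has at most $1/t$ elements, so it is an element of a fixed imaginary sort. The code of the measure is the countable tuple $m=(C_{\varphi,t})_{\varphi,t}$. It determines the measure and depends on it equivariantly.

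We check that the codes form a Borel set. A tuple $m$ describes an atomic probability measure $m_\varphi$ on each $S_\varphi$ exactly when:

- all members of each $C_{\varphi,t}$ are consistent;
- $C_{\varphi,t}=\bigcup_{t'>t}C_{\varphi,t'}$;
- $\int_0^1|C_{\varphi,t}|\,dt=1$.

Here and below, monotone integrands are determined almost everywhere by their values at rationals. All three conditions are Borel.

For a Boolean combination $\beta(x,b)$ of instances of $\varphi$, we have
$$m_\varphi\big(\beta(x,b)\big)=\int_0^1\big|\{z\in C_{\varphi,t}\mid\beta(x,b)\in p_z\}\big|\,dt. \tag{B.1}$$
This is Borel in $(m,b)$. For fixed $m$, it is a uniform limit of finite Riemann sums, each definable over $m$. So it is continuous in $\operatorname{tp}(b/m)$.

Call $m$ *coherent* if $m_\varphi(\beta(x,b))=m_\psi(\beta'(x,b'))$ whenever the two Boolean combinations define the same set. By Lemma A.3, coherence is a Borel condition. Every code is coherent. Conversely, any finitely many definable sets are instances of a single formula. Hence a coherent $m$ glues to a Keisler measure $\mathsf{samp}_m$, whose code is $m$.

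Let $PX$ be the Borel set of coherent $m$ with $\mathsf{samp}_m(X)=1$. By (B.1), $\mathsf{samp}$ is a kernel. This proves (1).

**The universal property.** Given $k:A\to X$, let $k^\sharp(a)$ be the code of $k_a$. It lies in $\operatorname{dcl}(a)$, so $k_a(\varphi(x,b))$ is continuous in $\operatorname{tp}(b/a)$. The graph of $k^\sharp$ consists of those $(a,m)$ with
$$k_a\big(\varphi(x,b)\big)-\mathsf{samp}_m\big(\varphi(x,b)\big)=0\qquad\text{for all }\varphi\text{ and }b.$$
It is Borel by Lemma A.3. Uniqueness follows from (1). ∎

### Proof of Theorem 3.4

**Measurability and permutation invariance.** Fix $\varphi$, and write $A_n(b)$ for the fraction in (3.2). The quantity $\sup_b|A_n(b)-A_r(b)|$ takes finitely many values, each on a definable set of sequences. So uniform convergence is a Borel condition on $I$. Where it holds for all $\varphi$, the limit is a Keisler measure that depends in a Borel way on $I$. Hence $\mathsf{es}$ is a partial kernel. A finite permutation changes only finitely many of the functions $A_n$, which gives permutation invariance.

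**Empirical adequacy.** Let $f:A\to X^{\mathbb N}\times Y$ be exchangeable in the first factor, and fix $a$ in its domain. We first use the symmetrization argument of [VC71].

Let $n\le r\le2n$, and permute a fixed $r$-tuple uniformly at random. For a given subset of its positions, Hoeffding's inequality for sampling without replacement [Hoe63] bounds the probability of $|A_n-A_r|>\varepsilon$ by $2e^{-2n\varepsilon^2}$. By Fact A.1(4) and exchangeability,
$$f_a\Big(\sup_b|A_n(b)-A_r(b)|>n^{-1/4}\Big)\le2(2n+1)^d\,e^{-2\sqrt n}.$$
These bounds are summable over $n$ and $r\in[n,2n]$. By Borel–Cantelli and repeated doubling, almost surely
$$\sup_b|A_n(b)-A_r(b)|\le7n^{-1/4}$$
for all large $n$ and all $r\ge n$. There are countably many formulas, so the uniform limits (3.2) exist $f_a$-almost surely.

Let $I$ be a sequence for which they exist, and let $\theta$ be a formula. Applying uniform convergence to one variable at a time gives
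$$\int\theta(v_1,\dots,v_r,y,c)\;\mathsf{es}_I^{\otimes r}(dv)=\lim_{n\to\infty}\frac1{n^r}\sum_{i_1,\dots,i_r\le n}\theta(x_{i_1},\dots,x_{i_r},y,c)$$
for all $y$ and $c$. Integrate this over $(I,y)$ against $f_a$. The proportion of index tuples with a repetition tends to zero. By exchangeability, every other term has integral $f_a(\theta(x_1,\dots,x_r,y,c))$. Dominated convergence now shows that resampling reproduces $f_a$ on all formulas, and hence on all Borel sets.

In particular, $\int\mathsf{es}_I(X)\,df_a=1$. So $I$ lies in the domain of $\mathsf{es}$ almost surely, and the two sides of the adequacy equation also have the same domain.

**Positivity, $\sigma$-continuity and Kolmogorov products.** Both sides of the positivity equation have the domain of $g\circ f$. On this domain, the equation reduces to positivity of $\mathsf{Keis}(T)$. That follows from Theorem 2.7 by [Fri20, Lemma 11.24].

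The meet of a descending sequence is the common restriction to the intersection of its domains $D_n$. Tensoring and postcomposition preserve it pointwise. Precomposition preserves it because $k_a(\bigcap_nD_n)=1$ exactly when $k_a(D_n)=1$ for all $n$.

All legs of a Kolmogorov cone have the same domain. Thus Kolmogorov products are inherited from Theorem 2.4.

**Splitting of balanced idempotents.** An idempotent partial kernel is concentrated on its own domain. It therefore suffices to split a total balanced idempotent $e:X\to X$. The following manipulation of (3.1) is in the spirit of [FGL+23].

Fix $v\in X$. Sample $x$ from $e_v$, then $y$ from $e_x$, and then $z$ from $e_y$. By (3.1), the law of $(x,y)$ is symmetric.

Applying (3.1) at the input $x$, we may instead sample $w$ from $e_x$ and then $y,z$ independently from $e_w$. By the symmetry of $(x,w)$, this amounts to sampling $w$ from $e_v$ and then $x,y,z$ independently from $e_w$. So the law of $(x,y,z)$ is invariant under all permutations.

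By the symmetry of $(x,y)$, the same law arises by sampling $y$ from $e_v$ and then $x,z$ independently from $e_y$. Exchanging $x$ and $y$, it also arises by sampling $x$ from $e_v$ and then $y,z$ independently from $e_x$.

Comparing this last description with the first shows that, almost surely, $e_x$ and $e_y$ agree on all formulas over $(x,y)$. Both measures are $(x,y)$-invariant. By Lemma 2.6(2), $e^\sharp(x)=e^\sharp(y)$ almost surely.

Now consider the Borel set
$$E=\big\{m\in PX\;\big|\;\mathsf{samp}_m\big(\{y\mid e^\sharp(y)=m\}\big)=1\big\}.$$
We have shown that $\pi=e^\sharp\circ e$ is a kernel $X\to E$. Let $\iota:E\to X$ be the restriction of $\mathsf{samp}$. Then $\iota\circ\pi=e\circ e=e$. By the definition of $E$, the composite $e^\sharp\circ\iota$ is the inclusion of $E$ in $PX$. Hence $e\circ\iota=\iota$ and $\pi\circ\iota=\mathrm{id}_E$, so $e$ splits. ∎
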